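\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\newcommand{\mchi}{m_\chi}
\newcommand{\Eres}{E^\gamma_{\rm res}}
\newcommand{\gc}{\gamma_{\rm cusp}}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{center}
{\Large\bf Energetic $\gamma$-rays from heavy dark matter annihilation:\\[0.1cm]
electroweak Sudakov logarithms at NNLL}\\[0.4cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The spectrum of photons with energy close to $\mchi$ from the annihilation of heavy electroweak dark matter is known with NLL$'$ accuracy. The next order requires the two-loop rapidity anomalous dimension of the Standard Model in its broken phase. We calculate this quantity for an electrically neutral gauge boson in closed form, with exact dependence on the $W$, $Z$, Higgs and top masses. With it we obtain the NNLL Sudakov annihilation matrix for $\chi^0\chi^0\to\gamma+X$, for any integer-isospin multiplet at narrow energy resolution and for the wino at intermediate resolution. For a 3~TeV wino the new Sudakov terms change the amplitudes by about one per mille. A two-loop logarithm of non-relativistic origin, which we include at fixed order, raises the isospin-0 amplitude by about 2.5\%.
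\end{abstract}

\section{Introduction}

A dark matter (DM) particle with electroweak charges and a TeV scale mass $\mchi$ produces a line-like feature at the end of the cosmic $\gamma$-ray spectrum. Cherenkov telescopes now test the simplest such models \cite{exp}. The predicted rate is enhanced by the Sommerfeld effect \cite{Hisano} and reduced by Sudakov logarithms of $\mchi/m_W$ \cite{early}. Both must be summed to all orders.

Beneke, Broggio, Hasner and Vollmann \cite{BBHV} factorized the semi-inclusive spectrum of $\chi^0\chi^0\to\gamma+X$ for the narrow energy resolution $\Eres\sim m_W^2/\mchi$, and evaluated it for the wino at NLL$'$. The same accuracy was later reached for the intermediate resolution $\Eres\sim m_W$ \cite{BBHUV} and for the Higgsino \cite{Higgsino}. Wider resolutions \cite{wide}, the quintuplet \cite{quint} and mixed neutralinos \cite{MSSM} have been treated at NLL. To our knowledge no calculation goes beyond NLL$'$.

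The obstacle to NNLL is common to electroweak Sudakov problems. The matching at the electroweak scale contains a single large rapidity logarithm \cite{CGKM}, and its two-loop coefficient is needed. The other anomalous dimensions can be taken from the unbroken theory \cite{ST}, but this one depends on the mass spectrum. Refs.~\cite{missing} list it as unknown. Jantzen, K\"uhn, Penin and Smirnov \cite{JKPS} obtained it in an SU(2) Higgs model with degenerate gauge bosons, and noted that a massless photon interacting with the heavy bosons changes its value. Two-loop matching in an SU($N$) Higgs model has also been studied in \cite{AK}.

In this letter we calculate the missing coefficient in the Standard Model (SM) for the neutral component of a Wilson line, which is the case relevant to an observed photon. The result is eq.~(\ref{eq:kappa2}). It reproduces the results of \cite{JKPS} in the appropriate limits, but for the physical masses it is less than half the degenerate-mass value. Section~\ref{sec:spec} sets up the NNLL spectrum, starting from the factorization formulas of \cite{BBHV,BBHUV}, which we take as given. Section~\ref{sec:kappa} contains the two-loop calculation, and Section~\ref{sec:res} the resulting corrections.

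\section{The resummed energy spectrum}
\label{sec:spec}

The DM particle is the neutral member of a fermionic SU(2) multiplet with integer isospin $j$ and zero hypercharge. We write $c_2(j)=j(j+1)$ and label the neutral two-particle states $\chi^q\chi^{-q}$ by $q=0,\dots,j$.

\subsection{Effective theory framework}

We work at leading power in $m_W/\mchi$ and $\Eres/\mchi$. Let
\begin{equation}
a=\frac{\hat g_2^2}{16\pi^2},\qquad L=\ln\frac{4\mchi^2}{m_W^2},
\end{equation}
and define $a_Y$, $a_3$, $a_t$ in the same way from the $\overline{\rm MS}$ hypercharge, strong and top Yukawa couplings. The $n$-loop term of an anomalous dimension, including its couplings, is denoted by $\gamma^{[n]}$.

For $aL\sim1$ the logarithm of each amplitude has the form $Lf_0(aL)+f_1(aL)+af_2(aL)+\dots$. The NLL$'$ approximation contains $f_0$, $f_1$ and $f_2(0)$. At NNLL the whole function $f_2$ is included. This requires one-loop matching, the three-loop cusp anomalous dimension and running coupling, and all other anomalous dimensions at two loops.

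\subsection{Factorization}

The spectrum is the product of a Sommerfeld factor and a Sudakov annihilation matrix,
\begin{equation}
\frac{d(\sigma v_{\rm rel})}{dE_\gamma}=2\sum_{q,q'}S_{qq'}\,\Gamma_{qq'}(E_\gamma).
\end{equation}
For narrow resolution the formula of \cite{BBHV} can be written as
\begin{equation}
\Gamma_{qq'}=\frac{1}{(\sqrt2)^{n_{id}}}\,\frac{{\cal A}_q{\cal A}_{q'}^*}{2\pi\mchi}\;
V(\mu_W,\nu_s,\nu_j)\,Z_\gamma^{33}(\mu_W,\nu_j)\,
{\cal J}^{33}\big(4\mchi(\mchi-E_\gamma),\mu_W,\nu_j\big),
\label{eq:fact}
\end{equation}
with
\begin{equation}
{\cal A}_q=\sum_{i=1,2}C_i(\mu_W)\,D^i_q(\mu_W,\nu_s).
\end{equation}
Here $n_{id}$ counts the zeros among $q,q'$. The $C_i$ are hard coefficients and the $D_q^i$ are soft functions. $Z_\gamma^{33}$ and ${\cal J}^{33}$ are the jet functions of the photon and of the unobserved state, and $V$ is the rapidity evolution factor. The natural scales are $\mu_h\sim\nu_j\sim2\mchi$ and $\mu_W\sim\nu_s\sim m_W$.

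For intermediate resolution \cite{BBHUV}, the product $D^{i'*}D^i{\cal J}^{33}$ is replaced by the convolution of a soft function, which now includes real radiation, with the gauge-boson jet function of the unbroken theory.

\subsubsection{Hard matching coefficients}

The two annihilation operators have the isospin structures $\delta^{AB}$ and $\frac12\{T^A,T^B\}$. The combinations in which the DM pair has total isospin $J=0,2$ have the coefficients $C^{(0)}=C_1+\frac13c_2(j)C_2$ and $C^{(2)}=C_2$. With $l=\ln(\mu_h^2/4\mchi^2)$, the one-loop results are \cite{BBHV}
\begin{align}
C_1&=\hat g_2^2\,a\,c_2(j)\Big[(2-2i\pi)l-4+\frac{\pi^2}{2}\Big],\\
C_2&=\hat g_2^2\Big\{1+a\Big[16-\frac{\pi^2}{6}-c_2(j)\Big(10-\frac{\pi^2}{2}\Big)-(6-2i\pi)l-2l^2\Big]\Big\}.
\end{align}
The soft and collinear evolution is diagonal in $J$ also at two loops \cite{BFS}. It gives $C^{(J)}(\mu_W)=U^{(J)}C^{(J)}(\mu_h)$, where
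\begin{equation}
\ln U^{(J)}=-\int_{\mu_W}^{\mu_h}\frac{d\mu}{\mu}\Big\{\gc\Big[2\ln\frac{4\mchi^2}{\mu^2}-2i\pi+\frac{i\pi}{2}c_2(J)\Big]+2\gamma_{\rm ad}+c_2(J)\gamma_H\Big\}.
\label{eq:U}
\end{equation}
The terms that enter at NLL$'$ are
\begin{equation}
\gc^{[1]}+\gc^{[2]}=4a+\Big(\frac{280}{9}-\frac{8\pi^2}{3}\Big)a^2,\qquad
\gamma_{\rm ad}^{[1]}=-\frac{19}{6}a,\qquad \gamma_H^{[1]}=-2a .
\label{eq:known}
\end{equation}
The three-loop term $\gc^{[3]}$, including its Higgs and mixed-coupling contributions, has been calculated by Stadlbauer and Theil. It is the three-loop SU(2) cusp anomalous dimension in Appendix~A.1.3 of \cite{ST}, whose normalization agrees with (\ref{eq:known}).

For the two-loop terms, let $T_F$ be the summed Dynkin index of the Dirac fermions and $T_S$ that of the complex scalars. In the SM $C_A=2$, $T_F=3$ and $T_S=1/2$. The collinear anomalous dimension of a gauge boson is known with fermion and scalar loops \cite{Broggio,ST}. We write it as
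\begin{equation}
\gamma_{\rm ad}^{[2]}=\beta^{[2]}+a^2C_A\Big[C_A\Big(\!-\frac{386}{27}+\frac{11\pi^2}{18}+2\zeta_3\Big)
+T_F\Big(\frac{76}{27}-\frac{2\pi^2}{9}\Big)+T_S\Big(\frac{70}{27}-\frac{\pi^2}{18}\Big)\Big].
\end{equation}
Here $\beta^{[2]}=a(\frac{35}{6}a+12a_3+\frac32a_Y-\frac32a_t)$ is the two-loop term of $d\ln\hat g_2/d\ln\mu$. It contains all contributions of abelian type. Hence
\begin{equation}
\gamma_{\rm ad}^{[2]}=a^2\Big(\!-\frac{1721}{54}+\frac{19\pi^2}{18}+8\zeta_3\Big)+a\Big(12a_3+\frac32a_Y-\frac32a_t\Big).
\label{eq:gad}
\end{equation}

The anomalous dimension of the time-like Wilson line is
\begin{equation}
\gamma_H^{[2]}=a^2\Big[C_A\Big(\frac{2\pi^2}{3}-\frac{98}{9}-4\zeta_3\Big)+\frac{40}{9}T_F+\frac{16}{9}T_S\Big]
=a^2\Big(\!-\frac{68}{9}+\frac{4\pi^2}{3}-8\zeta_3\Big).
\label{eq:gH}
\end{equation}
The $C_A$ and $T_F$ terms are those of \cite{BFS}, and the scalar term follows from them. Matter enters only through a vacuum polarization $\beta_m/\eps+K_m+{\cal O}(\eps)$, with $K_m=-\frac{20}{9}T_F-\frac89T_S$, inserted into a one-loop integral with a simple pole. Its contribution is therefore $-2K_m$ plus a universal multiple of $\beta_m$. The fermion result shows that this multiple is zero.

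\subsubsection{Soft functions}

The soft functions for any $j$ follow from those of the wino. Write $\frac12\{T^A,T^B\}=\frac13c_2(j)\delta^{AB}+Q^{AB}$ with $Q$ traceless. The time-like Wilson lines cancel in the first term. In the second they combine into adjoint Wilson lines acting on the indices of $Q$, as was also used for the quintuplet in \cite{quint}. The vacuum expectation value is then $Q^{AB}$ contracted with a tensor that does not depend on $j$. By electric charge conservation this tensor is invariant under rotations about the third isospin axis, so the contraction is proportional to $Q^{33}=q^2-c_2(j)/3$. Thus, to all orders,
\begin{equation}
{\cal A}_q=U^{(0)}C^{(0)}(\mu_h)\,d_0+\Big(q^2-\frac{c_2(j)}{3}\Big)U^{(2)}C^{(2)}(\mu_h)\,d_2 ,
\label{eq:Aq}
\end{equation}
with $d_0$, $d_2$ independent of $j$. Comparison with the $j=1$ results of \cite{BBHV} gives
\begin{align}
d_0&=1+a\Big[8\ln^2\frac{m_W}{\mu}-8i\pi\ln\frac{m_W}{\mu}-\frac{\pi^2}{3}-16\ln\frac{m_W}{\mu}\ln\frac{m_W}{\nu}\Big],\\
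d_2&=d_0-12a(1-i\pi)\ln\frac{m_W}{\mu}.
\end{align}

\subsubsection{Jet functions and rapidity evolution}

The one-loop jet functions $Z^{33}_\gamma$ and ${\cal J}^{33}$ do not depend on $j$, and we use them as given in \cite{BBHV,BBHUV}. Only their evolution changes.

Consider a Wilson line with a cusp of rapidity angle $\eta$, in an integer-isospin representation with Casimir $C_R$. Let ${\cal S}$ be the diagonal element of its vacuum expectation value in the state with $T^3=0$. We define $\kappa$ by
\begin{equation}
\ln{\cal S}=C_R\,\kappa(\mu)\,\eta+{\cal O}(\eta^0),\qquad \eta\to\infty .
\label{eq:def}
\end{equation}
The function $d_0$ is this object for $C_R=2$, continued to time-like kinematics. With the rapidity regulator of \cite{CJNR}, $\eta$ is replaced by $\ln(\nu^2/m_W^2)-i\pi$, so that $d\ln d_0/d\ln\nu=4\kappa$.

The matrix element of the $J=0$ operator is independent of $\nu$ for any choice of neutral states in the two collinear sectors. These states can be varied independently, and the regulator treats the two sectors symmetrically. Each collinear amplitude therefore has the rapidity anomalous dimension $-2\kappa$. The $J=2$ operator contains the same collinear amplitudes, which fixes the $\nu$ dependence of $d_2$. Altogether
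\begin{equation}
\frac{d\ln d_{0,2}}{d\ln\nu}=4\kappa,\qquad
\frac{d\ln Z_\gamma^{33}}{d\ln\nu}=\frac{d\ln{\cal J}^{33}}{d\ln\nu}=-4\kappa .
\end{equation}
Since $d\kappa/d\ln\mu=-\gc$, and since the one-loop term of $\kappa$ vanishes at $\mu=m_W$, we have
\begin{equation}
V=\Big(\frac{\nu_j^2}{\nu_s^2}\Big)^{4\kappa(\mu_W)},\qquad
\kappa(\mu)=\kappa_2\,a^2(m_W)-\int_{m_W}^{\mu}\frac{d\mu'}{\mu'}\,\gc+{\cal O}(a^3).
\label{eq:V}
\end{equation}
The constant $\kappa_2$ is the missing ingredient of the NNLL spectrum.

At intermediate resolution we evolve all factors to the scales of the soft function. The recoiling jet has no rapidity divergence \cite{BBHUV}, so $V$ is replaced by $V^{1/2}$. Its Laplace transform $\tilde\jmath$, with conjugate variable $e^{-\gamma_E}/\tau^2$, is evolved down from $\mu_j\sim\sqrt{2\mchi m_W}$ by
\begin{equation}
\tilde\jmath(\tau,\mu_W)=\tilde\jmath(\tau,\mu_j)\,
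\exp\int_{\mu_W}^{\mu_j}\frac{d\mu}{\mu}\Big[4\gc\ln\frac{\tau^2}{\mu^2}+2\gamma_{\rm jet}\Big].
\label{eq:jet}
\end{equation}
Here $\gamma_{\rm jet}^{[1]}=\gamma_{\rm ad}^{[1]}$. At two loops the two differ by the anomalous dimension of the Drell--Yan soft function \cite{Broggio},
\begin{align}
\gamma_{\rm jet}^{[2]}-\gamma_{\rm ad}^{[2]}
&=a^2C_A\Big[C_A\Big(\!-\frac{404}{27}+\frac{11\pi^2}{18}+14\zeta_3\Big)+T_F\Big(\frac{112}{27}-\frac{2\pi^2}{9}\Big)+T_S\Big(\frac{52}{27}-\frac{\pi^2}{18}\Big)\Big]\nonumber\\
&=a^2\Big(\!-\frac{892}{27}+\frac{19\pi^2}{18}+56\zeta_3\Big).
\label{eq:gjet}
\end{align}

\subsubsection{Sommerfeld factor}

From two loops on, the hard coefficients also have an anomalous dimension from the potential region. It is not part of (\ref{eq:U}), because it cancels against the wave function at the origin, and we assign the associated logarithms to $S_{qq'}$. They are absent when $S_{qq'}$ is computed from a static potential, whether at leading or next-to-leading order \cite{BSU}.

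The first such logarithm is known for arbitrary representations. By eq.~(3) of \cite{BCFMS}, the cross section of a spin-singlet fermion pair with velocity $v$ receives the relative correction $\alpha_2^2(C_AD_J-2D_J^2)\ln v$, where $D_J=\frac12c_2(J)-c_2(j)$. The annihilation term in the erratum to that paper is absent for a spin singlet. The logarithm arises from momenta between the typical potential momentum $\mu_p$ and $\mchi$, for which the gauge-boson masses are negligible. Its coefficient therefore carries over to the broken theory, and it can be included by the replacement
\begin{equation}
C^{(J)}\to C^{(J)}\Big[1+\alpha_2^2\,D_J(D_J-1)\ln\frac{\mchi}{\mu_p}\Big].
\label{eq:NR}
\end{equation}
Here $\mu_p$ is of the order of the larger of $m_W$ and the Bohr momentum.

We do not sum the higher terms $\alpha_2^{n+1}\ln^n(\mchi/\mu_p)$ with $n\ge2$, although they are formally of the same order as $af_2$. As in the resummation of top-quark pair production \cite{BFKS}, the label NNLL refers to the soft and collinear logarithms, that is, to $\Gamma_{qq'}$.

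\section{The two-loop rapidity anomalous dimension}
\label{sec:kappa}

We use the 't~Hooft--Feynman gauge in $d=4-2\eps$ dimensions, with $\overline{\rm MS}$ couplings and on-shell masses. We set $\mu=m_W=1$ and define
\begin{equation}
x_Z=\frac{m_Z^2}{m_W^2},\qquad x_H=\frac{m_H^2}{m_W^2},\qquad x_t=\frac{m_t^2}{m_W^2},\qquad c_W^2=1-s_W^2=\frac1{x_Z}.
\end{equation}
All fermions except the top quark are massless. We keep the number $N_D=12$ of left-handed doublets general, for use in the checks.

\subsection{Wilson-line diagrams}

The two rays of the cusp can be taken light-like in the coefficient of $\eta$. We parametrize them as $sn$ and $-t\bar n$ with $s,t>0$, and continue to a Euclidean metric with $n^2=\bar n^2=0$ and $2n\cdot\bar n=1$. Two points on different rays then have squared distance $st$.

Following the position-space treatment of cusp webs in \cite{KR,ES}, we describe a diagram by $r=st/4$ and $y=\frac12\ln(s/t)$, where $s$ and $t$ are its outermost attachments. By boost invariance the integrand does not depend on $y$, and the $y$ integral gives the factor $\eta$. Single two-loop diagrams diverge as $r\to\infty$. We impose the same cut $r<\Lambda$ on all of them, as appropriate for rays of finite length, and will find that their sum in $\ln{\cal S}$ has a limit as $\Lambda\to\infty$. The coefficient of $\eta$ is then independent of how the ends of the $y$ range are regulated. Free propagators with both ends on one ray vanish, and diagrams attached to only one ray do not depend on $\eta$.

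\paragraph{One exchange.}
The propagator of a boson with squared mass $x$ is $\int_0^\infty d\alpha\,(4\pi\alpha)^{-d/2}e^{-r/\alpha-x\alpha}$, and $ds\,dt=4\,dr\,dy$. Apart from its isospin factor, an exchange between the rays therefore has the weight
\begin{equation}
-2a\,dy\;dM_x(\alpha)\;\frac{dr}{\alpha}e^{-r/\alpha},\qquad
dM_x(\alpha)=e^{\eps\gamma_E}\alpha^{-1+\eps}e^{-x\alpha}\,d\alpha .
\label{eq:weight}
\end{equation}
Only $W^\pm$ couples to the neutral state, with isospin factor $C_R$. The bare one-loop result is
\begin{equation}
\kappa_{\rm bare}^{[1]}=-2a\,e^{\eps\gamma_E}\Gamma(\eps)=-2a\int_k\frac{1}{Q+1},\qquad
\int_k\equiv e^{\eps\gamma_E}\int\frac{d^{2-2\eps}k_\perp}{\pi^{1-\eps}},\quad Q=k_\perp^2 .
\label{eq:oneloop}
\end{equation}
For general $\mu$ this gives $\kappa^{[1]}=4a\ln(m_W/\mu)$, in agreement with $d_0$.

\paragraph{Two exchanges.}
The generators next to the neutral state must be charged. The non-vanishing isospin factors are $C_R(C_R-1)$ for two nested or two crossed $W$ bosons, and $C_R$ for a $W^3$ nested inside a $W$. Half the square of the one-loop term equals $C_R^2$ times the sum of the nested and crossed $WW$ integrals. Subtracting it leaves
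\begin{equation}
C_R\big[(\text{nested }WW^3)-(\text{nested }WW)-(\text{crossed }WW)\big].
\label{eq:colour}
\end{equation}
The $W^3$ propagator is a photon with weight $s_W^2$ plus a $Z$ boson with weight $c_W^2$. We denote this average over its squared mass by $\langle f\rangle=s_W^2f(0)+c_W^2f(x_Z)$.

According to (\ref{eq:weight}), each $r_i$ is exponentially distributed with mean $\alpha_i$, so $\ln r_i$ averages to $\ln\alpha_i-\gamma_E$. The minimum of $r_1$ and $r_2$ is exponentially distributed with mean $\alpha_1\alpha_2/(\alpha_1+\alpha_2)$. Hence $\ln\max(r_1,r_2)$ averages to $\ln(\alpha_1+\alpha_2)-\gamma_E$.

Exchange 2 is nested inside exchange 1 when $|y_1-y_2|<\frac12\ln(r_1/r_2)$. The length of this interval averages to $\ln(1+\alpha_1/\alpha_2)$. The first two terms of (\ref{eq:colour}) thus contribute $4a^2\langle N\rangle$ to $\kappa$, where
\begin{equation}
N(x)=\int dM_1(\alpha_1)\big[dM_x(\alpha_2)-dM_1(\alpha_2)\big]\ln\Big(1+\frac{\alpha_1}{\alpha_2}\Big)
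\;\stackrel{\eps\to0}{=}\;\int_0^\infty\frac{dw}{w}\ln(1+w)\ln\frac{w+1}{w+x}.
\end{equation}
Differentiation in $x$, together with $N(1)=0$, gives
\begin{equation}
N(x)=-\int_1^x\frac{dw}{w}F(w)=2S_{1,2}(1-x)-F(x)\ln x,\qquad F(w)\equiv\zeta_2-\Li(1-w),
\label{eq:N}
\end{equation}
where $S_{1,2}$ is the Nielsen polylogarithm. In particular $N(0)=2\zeta_3$.

In the crossed diagram $s_1>s_2$ and $t_2>t_1$. The outermost attachments give $r=\sqrt{r_1r_2}\,e^{y_1-y_2}$, and the ordering conditions are equivalent to $r>\max(r_1,r_2)$. For large $\Lambda$ the last term of (\ref{eq:colour}) therefore contributes
\begin{equation}
-4a^2\int dM_1(\alpha_1)\,dM_1(\alpha_3)\Big[\ln\frac{\Lambda}{\alpha_1+\alpha_3}+\gamma_E\Big],
\label{eq:crossed}
\end{equation}
where we have renamed the second Schwinger parameter.

\paragraph{Three-boson vertex.}
Let bosons 1 and 2 attach at $s_1>s_2$ and boson 3 at $t$. The isospin factor is $\eps^{ABC}T^AT^BT^C=iC_R$. Between neutral states, bosons 1 and 3 are charged and boson 2 is $W^3$. Contracting the vertex with $n$, $n$, $\bar n$ gives $\frac12(\partial_{s_1}-\partial_{s_2})$ acting on three scalar propagators joined at a point. With the mirror diagram, the contribution to $\ln{\cal S}$ is
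\begin{equation}
\frac{g_2^4C_R}{(4\pi)^d}\int dt\int_{s_1>s_2}\!\!ds_1ds_2\,(\partial_{s_1}-\partial_{s_2})
\int\frac{d^3\alpha}{U^{d/2}}\,
\exp\Big[-\frac{(\alpha_2s_1+\alpha_1s_2)t}{4U}-\alpha_1-x\alpha_2-\alpha_3\Big],
\end{equation}
where $U=\alpha_1\alpha_2+\alpha_1\alpha_3+\alpha_2\alpha_3$ and the average over $x$ is understood. We integrate over $s_2$ and over $s_1<4\Lambda/t$, and identify $dt/t$ with the rapidity measure. With $\lambda=\Lambda/U$ the contribution to $\kappa$ is
\begin{equation}
4a^2e^{2\eps\gamma_E}\!\int\frac{d^3\alpha}{U^{1-\eps}}\,e^{-\alpha_1-x\alpha_2-\alpha_3}
\Big[\frac{1-e^{-\alpha_2\lambda}}{\alpha_2}-2\,\frac{1-e^{-(\alpha_1+\alpha_2)\lambda}}{\alpha_1+\alpha_2}
+e^{-\alpha_2\lambda}\,\frac{1-e^{-\alpha_1\lambda}}{\alpha_1}\Big].
\label{eq:vertex}
\end{equation}
The last two terms in the bracket are bounded by $2/(\alpha_1+\alpha_2)$, which is integrable for $0<\eps<1$. We may therefore take $\Lambda\to\infty$ in their integrands. The third term vanishes, and the second becomes
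\begin{equation}
-8a^2\int_k\frac{\langle B_0(-Q;x,1)\rangle}{Q+1},
\label{eq:bubble}
\end{equation}
where $B_0(p^2;x,x')$ is the scalar two-point function with squared masses $x,x'$. This is verified by inserting the Schwinger representation of $B_0$ and doing the Gaussian $k_\perp$ integral.

In the first term of (\ref{eq:vertex}) we write $e^{-x\alpha_2}=1-(1-e^{-x\alpha_2})$. For the first piece we use $U=\alpha_1\alpha_3(1+w)$ with $w=\alpha_2(\alpha_1+\alpha_3)/(\alpha_1\alpha_3)$, and Dirichlet's formula
\[
\psi(z)=\int_0^\infty\frac{dw}{w}\big[e^{-w}-(1+w)^{-z}\big].
\]
For large $\Lambda$ the $\alpha_2$ integral gives $\ln[\Lambda/(\alpha_1+\alpha_3)]-\psi(1-\eps)$, with the same remaining measure as in (\ref{eq:crossed}). The cut-off cancels in the sum of the two, which is
\begin{equation}
4a^2e^{2\eps\gamma_E}\Gamma(\eps)^2\big[\psi(1)-\psi(1-\eps)\big]=4a^2\Big(\frac{\zeta_2}{\eps}+\zeta_3\Big)+{\cal O}(\eps).
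\label{eq:psi}
\end{equation}

The second piece is finite at $\eps=0$. We call it $-4a^2\langle G\rangle$. We have $G(0)=0$, and $G'(x)$ is the two-dimensional two-loop vacuum integral \cite{DT}
\begin{equation}
I_0(x)=\int\frac{d^3\alpha}{U}\,e^{-\alpha_1-x\alpha_2-\alpha_3}=\frac{2\,\Cl_2(\theta)}{\sin\theta},\qquad x=4\sin^2\frac\theta2 .
\label{eq:I0}
\end{equation}
Since $dx=2\sin\theta\,d\theta$,
\begin{equation}
G(x)=4\big[\zeta_3-\Cl_3(\theta)\big].
\label{eq:G}
\end{equation}
The Clausen functions are $\Cl_2(\theta)=\sum_n\sin(n\theta)/n^2$ and $\Cl_3(\theta)=\sum_n\cos(n\theta)/n^3$. All integrals converge for a massless photon, which occurs only inside a $W$ exchange.

\subsection{Self-energy contribution}

The remaining diagrams insert the one-loop $W$ self-energy into (\ref{eq:oneloop}). Its $k^\mu k^\nu$ part is a total derivative in $r$ and does not contribute. Let $a\,\sigma(p^2)$ be the transverse self-energy in the convention of \cite{Denner}. Together with (\ref{eq:bubble}) and the mass and coupling counterterms, it contributes
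\begin{equation}
-2a^2\int_k\frac{\Pi(Q)}{Q+1},\qquad
\Pi(Q)=4\langle B_0(-Q;x,1)\rangle+\frac{\sigma(-Q)-{\rm Re}\,\sigma(1)}{Q+1}-\frac{\beta_0}{\eps}.
\label{eq:Pi}
\end{equation}
The function $\Pi$ is ultraviolet finite, but the integral diverges at large $Q$. We therefore separate the massless limit $\Pi_\infty=P(\eps)Q^{-\eps}-\beta_0/\eps$. The massless Feynman-gauge self-energy equals $B_0$ times $[C_A(5-3\eps)-4(1-\eps)T_F-T_S]/(3-2\eps)$. Adding $4B_0$, with $T_F=N_D/4$, gives
\begin{align}
P(\eps)&=e^{\eps\gamma_E}\frac{\Gamma(\eps)\Gamma(1-\eps)^2}{\Gamma(2-2\eps)}\,
\frac{\frac{43}{2}-N_D+(N_D-14)\eps}{3-2\eps}
=\frac{\beta_0}{\eps}+K+\Big(K'-\frac{\beta_0\zeta_2}{2}\Big)\eps+\dots,\nonumber\\
\beta_0&=\frac{43-2N_D}{6},\qquad K=\frac{130-5N_D}{9},\qquad K'=\frac{782-28N_D}{27}.
\end{align}
It follows that
\begin{align}
\int_k\frac{\Pi_\infty}{Q+1}
&=e^{\eps\gamma_E}\Big[P(\eps)\frac{\Gamma(2\eps)\Gamma(1-2\eps)}{\Gamma(1-\eps)}-\frac{\beta_0}{\eps}\Gamma(\eps)\Big]\nonumber\\
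&=-\frac{\beta_0}{2\eps^2}+\frac{K}{2\eps}+\frac{K'}{2}+\beta_0\zeta_2+{\cal O}(\eps).
\label{eq:Piinf}
\end{align}

The integral of $\Pi-\Pi_\infty$ converges and can be done at $\eps=0$. Up to rational terms, the self-energy of \cite{Denner} is $\sigma(u)=-\sum_cn_c(u)B_0^c(u)$. The sum runs over the two-particle channels, with
\begin{align}
n_{W\gamma}&=s_W^2\Big(\frac{10u}{3}+\frac43-\frac{2}{3u}\Big),\nonumber\\
n_{WZ}&=\frac1{12}\Big[(40c_W^2-1)u+16c_W^2+54-10x_Z-\frac{(8c_W^2+1)(x_Z-1)^2}{u}\Big],\nonumber\\
n_{WH}&=\frac1{12}\Big[-u+2x_H-10-\frac{(x_H-1)^2}{u}\Big],\qquad
n_{tb}=-u+\frac{x_t}{2}+\frac{x_t^2}{2u},
\end{align}
and $n=-u/3$ for each massless doublet. We decompose the coefficient of $B_0^c$ in $\Pi$ into partial fractions, $b_0+b_1/(u-1)+b_2/u$ with $u=-Q$:
\begin{equation}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc}
c& b_0& b_1& b_2\\ \hline
W\gamma& \frac{22}{3}s_W^2& 4s_W^2& \frac23s_W^2\\
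WZ& \frac{1}{12}(88c_W^2-1)& \frac1{12}(48c_W^2+68-16x_Z-x_Z^2)& \frac1{12}(8c_W^2+1)(x_Z-1)^2\\
WH& -\frac1{12}& -\frac1{12}(x_H^2-4x_H+12)& \frac1{12}(x_H-1)^2\\
tb& -1& \frac12(x_t+2)(x_t-1)& -\frac12x_t^2
\end{array}
\label{eq:b}
\end{equation}
The rational terms are fixed by the mass subtraction at $u=1$, by the absence of a pole at $u=0$, and by the vanishing of $\Pi-\Pi_\infty$ at infinity. Thus
\begin{equation}
\int_0^\infty dQ\,\frac{\Pi-\Pi_\infty}{Q+1}=\sum_cT_c,\qquad T_c=b_0E_0+b_1E_1+b_2E_2,
\label{eq:T}
\end{equation}
where, with the masses of channel $c$ understood,
\begin{align}
E_0&=\int_0^\infty dQ\,\frac{B_0(-Q)-B_0(-Q;0,0)}{Q+1}=-\int_0^1d\xi\,F(\rho),\nonumber\\
E_1&=\int_0^\infty dQ\,\frac{{\rm Re}B_0(1)-B_0(-Q)}{(Q+1)^2}={\rm Re}B_0(1)-B_0(0)+\int_0^1d\xi\,\frac{\ln\rho}{\rho-1},\nonumber\\
E_2&=\int_0^\infty dQ\,\frac{B_0(0)-B_0(-Q)}{Q(Q+1)}=\int_0^1d\xi\,F(1/\rho).
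\end{align}
The second forms follow from $B_0(-Q)={\rm const}-\int_0^1d\xi\ln(M+\xi\bar\xi Q)$, with $\bar\xi=1-\xi$, $M=\xi x+\bar\xi x'$ and $\rho=M/(\xi\bar\xi)$. Massless doublets have $E_0=E_1=0$ and $b_2=0$, so they do not contribute to (\ref{eq:T}).

\subsection{Mass-dependent integrals}

For the bosonic channels $x'=1$ and $0\le x<4$. Let $\Delta=M-\xi\bar\xi=1+(x-2)\xi+\xi^2$ and $I_n=\int_0^1d\xi\,\xi^n\ln\rho/\Delta$. For $n=0$ this is the Feynman-parameter form of (\ref{eq:I0}). The other two integrals are determined by
\begin{align}
2I_1+(x-2)I_0&=\int_0^1d\xi\,\frac{\Delta'}{\Delta}\ln\rho=\int_0^1d\xi\,\frac{M'}{M}\ln\rho=-2\,\Li(1-x),\nonumber\\
I_2+(x-2)I_1+I_0&=\int_0^1d\xi\,\ln\rho=1+\frac{x\ln x}{x-1}\equiv\ell .
\end{align}
The two middle expressions in the first line differ by $\int\ln\rho\,d\ln(1-1/\rho)$, which vanishes because $\rho\to\infty$ at both ends.

The integral in $E_1$ equals $I_1-I_2$, and ${\rm Re}B_0(1)-B_0(0)=\ell-\frac x2\ln x-(\pi-\theta)\sin\theta$. Integration by parts gives
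\[
E_2=\int_0^1d\xi\,\xi\Big(\frac{\Delta'}{\Delta}-\frac{M'}{M}\Big)\ln\rho=\ell-(x-2)I_1-2I_0-\frac{2\,\Li(1-x)}{x-1}.
\]
Finally, $F(\rho)+F(1/\rho)=2\zeta_2+\frac12\ln^2\rho$ implies
\[
E_2-E_0=2\zeta_2+\frac12\int_0^1d\xi\,\ln^2\rho=\zeta_2+\ell-\frac{x+1}{x-1}\Li(1-x).
\]
Collecting terms,
\begin{align}
E_0&=-\zeta_2+(x-1)\Li(1-x)-4\sin\theta\,\Cl_2(\theta),\nonumber\\
E_1&=-\frac x2\ln x-(\pi-\theta)\sin\theta-(x-1)\Li(1-x)+x(3-x)\frac{\Cl_2(\theta)}{\sin\theta},\nonumber\\
E_2&=1+\frac{x\ln x}{x-1}+\frac{x(x-3)}{x-1}\Li(1-x)-4\sin\theta\,\Cl_2(\theta).
\label{eq:Ebos}
\end{align}
For the photon these reduce to $(E_0,E_1,E_2)=(-2\zeta_2,\zeta_2,1)$.

In the $tb$ channel $\rho=x_t/\bar\xi$, and direct integration gives
\begin{align}
E_0&=(1-x_t)F(1/x_t)-2\zeta_2-\tfrac12\ln^2x_t,\nonumber\\
E_1&=x_tF(1/x_t)+(x_t-1)\ln(1-1/x_t)-\ln x_t,\nonumber\\
E_2&=(1-x_t)F(1/x_t)+1+\ln x_t .
\label{eq:Etop}
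\end{align}

We now add the nested diagrams, (\ref{eq:psi}), the $G$ term and (\ref{eq:Pi}):
\begin{equation}
\frac{\kappa^{[2]}_{\rm bare}}{a^2}=\frac{\beta_0}{\eps^2}-\frac{K-4\zeta_2}{\eps}
-K'-2\beta_0\zeta_2+4\zeta_3+4\langle N-G\rangle-2\sum_cT_c .
\label{eq:bare}
\end{equation}
Minimal subtraction and $N_D=12$ give the SM result
\begin{equation}
\boxed{\;\begin{aligned}
\kappa_2={}&-\frac{446}{27}-\frac{19}{3}\zeta_2+4\zeta_3
+s_W^2\Big(8\zeta_3+\frac{64}{3}\zeta_2-\frac43\Big)\\
&+4c_W^2\big[N(x_Z)-G(x_Z)\big]-2\big(T_{WZ}+T_{WH}+T_{tb}\big).
\end{aligned}\;}
\label{eq:kappa2}
\end{equation}
The functions $N$ and $G$ are given in (\ref{eq:N}) and (\ref{eq:G}). The $T_c$ follow from (\ref{eq:b}), (\ref{eq:T}), (\ref{eq:Ebos}) and (\ref{eq:Etop}).

\subsection{Checks}

\paragraph{Poles.}
The simple pole in (\ref{eq:bare}) implies $\gc^{[2]}=4(K-4\zeta_2)a^2$. For $N_D=12$ this is (\ref{eq:known}).

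\paragraph{Degenerate masses.}
For $s_W=0$ the calculation applies to every member of any multiplet. For a doublet, $\frac34\kappa_2$ must then equal the coefficient $\xi^{(2)}$ of \cite{JKPS}, which was extracted from the full two-loop form factor. Take $x_Z=x_H=1$ and $N_D=0$. Then $\theta=\pi/3$, $N=0$, $G=\frac83\zeta_3$, and
\[
\sum_cT_c=\frac{43}{6}\Big[-\zeta_2-2\sqrt3\,\Cl_2\Big(\frac\pi3\Big)\Big]+\frac{15}{2\sqrt3}\Big[4\,\Cl_2\Big(\frac\pi3\Big)-\pi\Big].
\]
Eq.~(\ref{eq:bare}) gives
\begin{equation}
\frac34\kappa_2=-\frac{391}{18}-5\zeta_3+\frac{15}{4}\sqrt3\,\pi+\frac{13}{2}\sqrt3\,\Cl_2\Big(\frac\pi3\Big),
\end{equation}
which is eq.~(21) of \cite{JKPS}. Massless fermions add $(\frac{112}{27}+\frac49\pi^2)T_F$ to $\kappa_2$, which is their eq.~(20).

\paragraph{Higgs mass dependence.}
Changing $x_H$ from 1 to 0 changes $T_{WH}$ from $\frac1{12}\zeta_2-\frac58I_0(1)+\frac14\sqrt3\pi$ to $\frac1{12}-\frac56\zeta_2$. This shifts $\frac34\kappa_2$ by
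\begin{equation}
-\frac18+\frac{11}{48}\pi^2+\frac38\sqrt3\,\pi-\frac54\sqrt3\,\Cl_2\Big(\frac\pi3\Big),
\end{equation}
which is the difference between eqs.~(12) and (11) of \cite{JKPS}.

\paragraph{Massless inner boson.}
For $x=0$ the $\zeta_3$ terms of (\ref{eq:bare}) sum to $12\zeta_3$. The same Wilson-line diagrams occur in planar ${\cal N}=4$ Yang--Mills theory with a Higgs regulator, where the outer bosons are massive and the inner ones massless. Their group factor is $N_c^2/2$, so they contribute $6\zeta_3(aN_c)^2$ to the single logarithm in the exponent of the Sudakov form factor. The hard region adds $-2\zeta_3(aN_c)^2$, the maximal-weight part of $\zeta^{(2)}$ in eq.~(17) of \cite{JKPS} at $C_F=C_A=N_c$. The total, $\zeta_3(2aN_c)^2$, agrees with the known two-loop value \cite{HMN}.

\section{Results}
\label{sec:res}

The NNLL annihilation matrix for narrow resolution and any integer $j$ is given by (\ref{eq:fact}), (\ref{eq:U}), (\ref{eq:Aq}) and (\ref{eq:V}), with $\kappa_2$ from (\ref{eq:kappa2}). For the wino at intermediate resolution, the evolution factors (\ref{eq:U}), $V^{1/2}$ and (\ref{eq:jet}) multiply the one-loop functions of \cite{BBHUV}.

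Both results can be stated as a correction to the NLL$'$ formulas, evaluated with the same three-loop running couplings. At the central scales $\mu_h=\nu_j=2\mchi$ and $\mu_W=\nu_s=m_W$, one replaces $C^{(J)}\to e^{\delta_J}C^{(J)}$ with
\begin{align}
\delta_J^{\rm nrw}&=2\kappa_2a^2(m_W)L-H_J,\label{eq:dn}\\
\delta_J^{\rm int}&=\kappa_2a^2(m_W)L-H_J+\int_{m_W}^{\mu_j}\frac{d\mu}{\mu}\Big[2\gc^{[3]}\ln\frac{\mu_j^2}{\mu^2}+\gamma_{\rm jet}^{[2]}\Big],\label{eq:di}\\
H_J&=\int_{m_W}^{2\mchi}\frac{d\mu}{\mu}\Big\{\gc^{[3]}\Big[2\ln\frac{4\mchi^2}{\mu^2}-2i\pi+\frac{i\pi}{2}c_2(J)\Big]+2\gamma_{\rm ad}^{[2]}+c_2(J)\gamma_H^{[2]}\Big\}.\nonumber
\end{align}
In (\ref{eq:di}) we have set $\tau=\mu_j$ in the three-loop cusp term, since the difference is beyond NNLL. The $\delta_J$ depend neither on $j$ nor on $E_\gamma$.

For numerical values we use the inputs of \cite{BBHV}: $m_W=80.385$~GeV, $m_Z=91.1876$~GeV, $m_H=125.0$~GeV and $m_t=173.2$~GeV. The closed forms give $N(x_Z)=-0.4480$, $G(x_Z)=3.8487$ and
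\[
\begin{array}{c|ccccr}
c& x& E_0& E_1& E_2& T_c\;\;\\ \hline
W\gamma& 0& -3.2899& 1.6449& 1& -3.762\\
WZ& 1.28683& -5.4763& 0.4772& 0.4409& -27.427\\
WH& 2.41808& -6.4573& 0.3558& 0.3371& 0.352\\
tb& 4.64243& -6.6564& 0.3699& 0.3472& 7.389
\end{array}
\]
so that
\begin{equation}
\kappa_2=13.56 .
\end{equation}
The SU(2) model with $m_H=m_Z=m_W$ and twelve massless doublets gives $31.07$ instead. Most of the difference comes from the top-quark mass.

We estimate the corrections at $\mchi=3$~TeV with one-loop running from $\hat\alpha_2(m_Z)=0.0350$, $\hat\alpha_3(m_Z)=0.1181$ and $\hat\lambda_t(m_Z)=0.953$. Then $L=8.63$ and $a^2(m_W)=7.79\times10^{-6}$. The integrals over $\ln\mu$ of $a^2$, $aa_3$ and $a(a_Y-a_t)$ are approximately $(3.12,\,8.8,\,-4.5)\times10^{-5}$ from $m_W$ to $2\mchi$, and $(1.62,\,5.0,\,-2.6)\times10^{-5}$ from $m_W$ to $\mu_j$. The contributions to $\delta_J$, in units of $10^{-3}$, are
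\[
\begin{array}{l|cccc|cc}
& \kappa_2& \gamma_{\rm ad}^{[2]}& \gamma_H^{[2]}\ (J=2)& \gamma_{\rm jet}^{[2]}& \delta_0& \delta_2\\ \hline
\text{narrow}& 1.82& -1.23& 0.75& \text{--}& 0.6& 1.3\\
\text{intermediate}& 0.91& -1.23& 0.75& 1.09& 0.8& 1.5
\end{array}
\]
The table omits the three-loop cusp term. A coefficient $\gc^{[3]}=g\,a^3$ adds about $-8\times10^{-7}g$ to ${\rm Re}\,\delta_J^{\rm nrw}$. The gauge-boson and fermion terms in eq.~(22) of \cite{JKPS} give $g\approx-180$, so the effect is of order $10^{-4}$.

Unless the two isospin amplitudes cancel strongly, the NNLL Sudakov terms thus raise the rate by $0.1$--$0.3\%$. This is comparable to the NLL$'$ scale dependence of $0.3\%$ quoted in \cite{BBHV} at 2~TeV, and supports that estimate for the Sudakov factor. The exact mass dependence is essential at this order. The degenerate-mass value of $\kappa_2$ would shift $\delta_J^{\rm nrw}$ by $2.4\times10^{-3}$, more than the entire correction.

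The non-relativistic logarithm (\ref{eq:NR}) is much larger, because it carries a factor $16\pi^2$ relative to $a^2$. For the wino $D_0=-2$ and $D_2=1$. With $\mu_p=m_W$ and $\mchi=3$~TeV, the $J=0$ amplitude grows by $6\alpha_2^2\ln(\mchi/m_W)\approx2.5\%$, while the $J=2$ amplitude is unchanged. Variation of the Sudakov scales does not probe this term. It is only the logarithmic part of the NNLO correction to $S_{qq'}$, whose remainder need not be small near a Sommerfeld resonance.

In conclusion, we have calculated the two-loop rapidity anomalous dimension of a neutral gauge boson in the broken SM, and used it to extend the Sudakov resummation of the $\gamma+X$ endpoint spectrum from NLL$'$ to NNLL. Two-loop matching constants, power corrections in $m_W/\mchi$ and non-relativistic logarithms beyond (\ref{eq:NR}) are not included, and we have not recomputed the Sommerfeld factor. The size of (\ref{eq:NR}) indicates that further precision must come from the non-relativistic side. Since $\kappa_2$ does not depend on the DM model, it can also be used in the Higgsino and neutralino calculations of \cite{Higgsino,MSSM}.

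\end{document}
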